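\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{nnthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{nndefi}{Definition}
\newtheorem{nnrema}{Remark}
\newtheorem{exmp}{Example}[section]
\newtheorem{quest}{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\call}{\mathcal L}
\newcommand{\hl}{\hat{\mathcal L}}
\newcommand{\cale}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}}

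\title[Imbedded spherical shells]{Imbedded Spherical Shells and Analyticity of Vanishing Cycles in Holomorphic Foliations by Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a vanishing cycle of a holomorphic foliation by curves, possibly
singular, on a compact complex manifold with a pluriclosed taming form always
produces an {\sl imbedded spherical} foliated shell. For smooth foliations a
plurinegative taming form already gives an imbedded shell, and forces the
transversal set along which a cycle vanishes to be analytic. Examples show that
the taming hypothesis cannot be dropped, and that Novikov's compact leaf theorem
has no analogue for pluritamed threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Vanishing cycles and foliated shells}

Let $X$ be a compact connected complex manifold of dimension $n+1\ge 2$ and
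$\call$ a holomorphic foliation by curves on $X$. In this Introduction $\call$
is smooth unless we say otherwise. For a transversal $D$ we write $\call_z$ for
the leaf through $z\in D$ and $\call_D$ for the union of these leaves.

A loop in a leaf is a {\sl vanishing cycle} if it is not null-homotopic in that
leaf, but is a uniform limit of loops which are null-homotopic in their own
leaves. An {\sl imbedded vanishing cycle} is a simple loop $\gamma$ in a leaf,
with holonomy of finite order $d$, such that $\gamma^d$ is a vanishing cycle.
Vanishing cycles are the tool of Novikov's compact leaf theorem \cite{No}. In the
holomorphic setting they obstruct Il'yashenko's simultaneous uniformization of
leaves \cite{Il}. Brunella proved that they do not occur on K\"ahler manifolds
\cite{Br1}, and classified the surfaces on which they do occur \cite{Br2}.

A real $(1,1)$-form $\omega$ {\sl tames} $\call$ if it is positive on the leaves.
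It is {\sl pluriclosed} if $dd^c\omega=0$ and {\sl plurinegative} if
$dd^c\omega\le0$; here $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$. The main theorem of
Ivashkovich \cite[Theorem 1]{Iv2} says that, given a pluriclosed taming form,
$\call_D$ contains a vanishing cycle if and only if it contains a {\sl foliated
shell}. This is an {\sl immersed} foliated neighborhood of the boundary of a
bidisc which is not homologous to zero in $X$.

Imbedded shells are obtained in \cite[Theorems 2, 3]{Iv2} under additional
assumptions, for example when $\omega$ is positive in all directions. Their
topology is not controlled there. For plurinegative forms, \cite[Theorem 4]{Iv2}
assumes also a positive pluriclosed $(2,2)$-form, and its conclusion is an
alternative, one case of which contains no shell.

\subsection{Imbedded cycles and imbedded spherical shells}

Foliate $\cc^2$, with coordinates $(s,w)$, by the lines $s=\mathrm{const}$. For
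$d\ge1$ and $l$ prime to $d$, let $\Gamma_{l,d}$ be the group generated by
$(s,w)\mapsto(e^{2\pi il/d}s,e^{2\pi i/d}w)$. Let $P$ be the closed unit bidisc or
the closed unit ball, and let $B=\partial P$.

\begin{nndefi}
An {\sl imbedded shell} is a $\Gamma_{l,d}$-invariant holomorphic immersion $h$
of a neighborhood $B^\eps$ of $B$ into $X$ which sends leaves into leaves and
induces an imbedding of $B^\eps/\Gamma_{l,d}$. It is {\sl standard} if $P$ is the
bidisc and {\sl spherical} if $P$ is the ball. It is {\sl essential} if $h$ has
no meromorphic extension to $P$.
\end{nndefi}

A shell which is not homologous to zero is essential. Our main result is the
following.

\begin{nnthm}\label{T1}
Let $\call$ be a holomorphic foliation by curves on a compact complex manifold,
tamed by a plurinegative form $\omega$, and let $D$ be a transversal. The
following statements are equivalent:

{\rm i)} some leaf of $\call_D$ contains a vanishing cycle;

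{\rm ii)} some leaf of $\call_D$ contains an imbedded vanishing cycle;

{\rm iii)} $\call_D$ contains an essential imbedded standard shell.

\noindent If $\omega$ is pluriclosed, they are also equivalent to:

{\rm iv)} $\call_D$ contains an imbedded spherical shell $h$ with
$\int_Bh^*d^c\omega\ne0$. In particular $h(B)$ is not homologous to zero in $X$.
\end{nnthm}

\begin{nnrema}
(a) The cycle in ii) lies in the same leaf as the cycle in i).

\noindent(b) The equivalences i)$\Leftrightarrow$ii) and, for pluriclosed
$\omega$, i)$\Leftrightarrow$iv) are proved for {\sl singular} foliations as
well. This answers Question 4 of \cite{Iv2} affirmatively. Spherical shells were
found on surfaces in \cite{Br2,Iv2}, using Kato's work \cite{Ka}.

\noindent(c) The groups $\Gamma_{l,d}$ cannot be avoided, see
\cite[Example 2]{Iv2}. Nor can the shell in iii) be required to be homologically
non-trivial. Indeed, the vertical foliation of the Hopf threefold has vanishing
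cycles and a plurinegative taming form, while the third homology is zero
\cite[Example 3]{Iv2}.
\end{nnrema}

\subsection{Where a cycle vanishes}

Take a vanishing cycle in $\call_{z_0}$ whose lift to the holonomy covering
$\hl_{z_0}$ is simple. Move this lift to simple loops $\gamma_z\subset\hl_z$, for
$z$ in a small ball $V\subset D$ around $z_0$. Let $S_1$ be the set of $z\in V$
for which $\gamma_z$ is not null-homotopic.

\begin{nnthm}\label{T2}
Let $\call$ be smooth and tamed by a plurinegative form $\omega$. For a suitable
choice of the loops $\gamma_z$, they bound domains $E_z\subset\hl_z$ whose union
is biholomorphic over $V$ to $(V\times\Delta)\setminus S$. Here $S$ is a closed
set which projects onto $S_1$, and:

{\rm i)} $S_1$ is a proper analytic subset of $V$;

{\rm ii)} for $z\in S_1$ the surface $E_z$ is a disc with finitely many
punctures, and it has linear area growth;

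{\rm iii)} if $\omega$ is pluriclosed, $S$ is analytic of pure codimension two.
\end{nnthm}

The set $S$ is the essential singularity set of \cite{Iv2}. There $S_1$ is a
polar set, and the taming condition alone gives no control of the fibers of $S$.
Question 5 of \cite{Iv2} asks whether $S$ is a countable union of analytic sets
of codimension two when $\omega$ is a pluriclosed metric. For smooth foliations
item iii) gives more, and does not need a metric.

\subsection{What is false}

\begin{nnthm}\label{T3}
Each of the following occurs for a smooth foliation by curves with a vanishing
cycle on a compact complex threefold $X$.

{\rm i)} Every foliated holomorphic map $B^\eps\to X$ extends holomorphically to
$P$, and $S_1$ is a real hypersurface.

{\rm ii)} $X$ has a pluriclosed metric, the generic leaf is hyperbolic, and a
vanishing cycle lies in a leaf whose closure is not a curve.

{\rm iii)} $X$ has a pluriclosed metric, no leaf is compact, and $X$ contains no
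Hopf or Kato surface.
\end{nnthm}

By i), Theorems \ref{T1} and \ref{T2} fail if the taming hypothesis is deleted.
Items ii) and iii) answer Questions 1, 2 and 3 of \cite{Iv2} in the negative.

\subsection{The structure of the paper, notes}

\noindent 1. Section 2 studies the area of the discs bounded by $\gamma_z$. The
superharmonicity of this area and its relation to the periods of $d^c\omega$
come from \cite{Iv1,Iv2,Br2}. Completing discs to spheres in order to use
univalent functions is a device known to us from \cite{Br1}.

\smallskip\noindent 2. Section 3 proves Theorem \ref{T1}. Imbedded cycles come
from Maskit's planarity theorem, which replaces the ``almost Hartogs'' property
used in \cite{Iv2}. The choice of a point with minimal holonomy, and the use of
level sets of the area, follow the proof of \cite[Theorem 3.2]{Iv2}. Round
spheres need a new rescaling argument.

\smallskip\noindent 3. Section 4 proves Theorem \ref{T2}. Its main point is a
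uniform lower bound for the Lelong numbers of the area function. Section 5
contains the examples and the questions that we leave open.

\smallskip\noindent 4. For smooth foliations our proofs do not depend on
\cite{Iv2}. For singular ones we take from there the completed holonomy cylinder
and Lemma \ref{bounded} below. Unlike \cite{Iv2}, we do not treat non-compact
disc-convex manifolds. References to \cite{Iv2} use the numbering of its arXiv
version.

\section{Collars and the Area Function}

\subsection{Holonomy covering cylinders and collars}

From now on $\call$ may be singular. Its regular locus is $X^0$, and leaves and
transversals are those of $\call|_{X^0}$. In Sections 2--4 we fix a plurinegative
form $\omega$ which, along the leaves, dominates a Hermitian metric of $X$. Areas
are measured by $\omega$. We write $\Delta_r=\{|w|<r\}$ and $\Delta=\Delta_1$.

We recall the {\sl completed holonomy covering cylinder}, see \cite{Br1} and
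\cite[\S3.1, Lemma 3.2]{Iv2}. It is a complex manifold $\hl_D$ with a holomorphic
submersion $\pi:\hl_D\to D$ with connected fibers $\hl_z$, and a meromorphic map
$p:\hl_D\to X$. The indeterminacy set $I$ of $p$ has codimension at least two and
is discrete in each fiber. Off $I$ the map $p$ is a local biholomorphism into
$X^0$, and $p:\hl_z\setminus I\to\call_z$ is the holonomy covering. A path in a
leaf from $z$ to $z'$, with holonomy $\tau$, induces isomorphisms
$\hl_y\to\hl_{\tau(y)}$ for $y$ near $z$. They commute with $p$ and depend
holomorphically on $y$. If $\call$ is smooth then $I=\varnothing$.

Call a loop in a leaf {\sl trivial} if it lifts to a null-homotopic loop in
$\hl_z$. Leafwise loops close to a trivial loop are trivial. A {\sl vanishing
cycle} is a non-trivial loop which is a uniform limit of trivial ones. Its
holonomy is the identity, by the identity theorem. These are the ``essential
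vanishing cycles'' of \cite{Iv2}. For smooth $\call$, trivial means null-homotopic
in the leaf, so we recover the definition in the Introduction.

A simple loop in $\hl_{z_0}\setminus I$ is isotopic to the middle circle of an
annulus. By \cite{Si2} a neighborhood of this annulus retracts holomorphically
onto it. The retraction and $\pi$ identify a smaller neighborhood in
$\hl_D\setminus I$ with $V\times A$, where $V\ni z_0$ is a ball and
$A=\{\theta<|w|<1/\theta\}$. We call $V\times A$ a {\sl collar}, and we assume that
it extends to slightly larger $V$ and $A$. Put $\gamma_z=\{z\}\times\{|w|=1\}$ and
call $|w|<1$ its {\sl inner side}. Set
\[
U=\{z\in V:\ \gamma_z\text{ bounds a compact disc in }\hl_z
\text{ on its inner side}\},\qquad S_1=V\setminus U .
\]
The set $U$ is open. {\sl In this section we assume that $U\neq\varnothing$.}

For $z\in\overline U$ the loop $\gamma_z$ separates $\hl_z$, because a loop
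crossing it exactly once would persist in the nearby fibers. Let $E_z$ be the
component of $\hl_z\setminus\gamma_z$ on the inner side, and let
$\cale=\bigcup E_z$. By Remmert's theorem $U'=U\setminus\pi(I\cap\cale)$ is the
complement of a proper analytic subset of $U$.

\subsection{The area function}

\begin{lem}\label{bounded}
If $z^*\in V$ lies in the closure of an open subset of $U$ on which
$\area E_z$ is bounded, then $z^*\in U$.
\end{lem}

\begin{proof}
Let $\call$ be smooth. Every compact part of $E_{z^*}$ is a limit of parts of
nearby $E_z$, so $E_{z^*}$ has finite area. The fibers are complete and of bounded
geometry, hence $\overline E_{z^*}$ is compact. It is then diffeomorphic to the
nearby $\overline E_z$, which are discs.

For singular $\call$ this is a result of Ivashkovich. By
\cite[Lemmas 2.2, 2.5 and Corollary 6.2]{Iv2}, under our hypotheses the
restriction of $p$ to the collar extends, after a reparametrization, to a
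meromorphic immersion of a family of discs over a neighborhood of $z^*$. This
family lifts to $\hl_D$ by the definition of the completion; see the proof of
\cite[Theorem 3.1]{Iv2}.
\end{proof}

\begin{prop}\label{areaf}
There are a smooth function $b$ and a plurisubharmonic function
$u\not\equiv-\infty$ on $V$ such that $u=-\infty$ on $S_1$ and
\[
\area E_z=a(z):=b(z)-u(z)\qquad\text{for }z\in U'.
\]
In particular $S_1$ is closed and pluripolar. If $\call$ is smooth, $u$ is smooth
on $U$. If $\omega$ is pluriclosed, $u$ can be taken pluriharmonic on $U$.
\end{prop}

\begin{proof}
Let $\chi$ be a smooth function of $|w|$ on the collar which is $1$ near
$|w|=\theta$ and $0$ near $|w|\ge1$. Extend it by $1$ to the rest of $\cale$. Put
$T=p^*\omega$, understood as a smooth form on a resolution of $p$. Over $U$ the
map $\pi$ is proper on the support of $\chi$. The function $a_\chi=\pi_*(\chi T)$
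differs from $\area E_z$ by a function smooth on $V$, and
\begin{equation}\label{ddca}
dd^ca_\chi=\pi_*(\chi\,dd^cT)+\beta\le\beta\quad\text{on }U .
\end{equation}
Here $\beta$ is the fiber integral of the terms containing derivatives of $\chi$.
These terms are supported in the collar, so $\beta$ is smooth on $\overline V$.

Take $b_\chi=C|z|^2$ with $dd^cb_\chi\ge\beta$. Then $b_\chi-a_\chi$ agrees on $U'$
with a plurisubharmonic function $u$ on $U$. Suppose that $u(z_k)\ge-C'$ for a
sequence $z_k\in U$ tending to $z^*\in V$. Arbitrarily close to each $z_k$ there
is an open subset of $U'$ on which $u>-C'-1$. Lemma \ref{bounded} then gives
$z^*\in U$. Thus $u\to-\infty$ at $\partial U\cap V$, and $u$ extended by $-\infty$
is plurisubharmonic on $V$. In particular $U$ is dense.

If $dd^c\omega=0$, then \eqref{ddca} is an equality. So $\beta$ is closed on $U$,
hence on $V$. Repeat the argument with a solution of $dd^cb_\chi=\beta$.
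\end{proof}

\begin{corol}\label{sphere}
If one of the surfaces $\hl_z$, $z\in X^0$, is a sphere, then all of them are. If
$S_1\neq\varnothing$, none of them is a sphere, and $\gamma_z$ projects to a
vanishing cycle for every $z\in S_1$.
\end{corol}

\begin{proof}
The set $O\subset X^0$ where $\hl_z$ is a sphere is open. By \eqref{ddca} with
$\chi\equiv1$, the area of these spheres defines a plurisuperharmonic function
$\alpha$ on $O$. Proposition \ref{areaf}, applied to the exterior of a small circle
in a plaque, shows that $\alpha\to\infty$ at $\partial O\cap X^0$. So $-\alpha$,
extended by $-\infty$, is a negative plurisubharmonic function on $X^0$. It extends
to the compact manifold $X$ and is therefore constant. Hence $O=\varnothing$ or
$O=X^0$, and in the second case $S_1=\varnothing$.

For $z\in S_1$ the loop $\gamma_z$ is a limit of null-homotopic loops, since $U$ is
dense. If it were null-homotopic, it would bound a disc on its outer side. Then
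the nearby fibers over $U$ would be spheres.
\end{proof}

\subsection{Normalized collars}

\begin{lem}\label{normal}
Let $z^*\in V$. After shrinking $V$ around $z^*$, one can choose a collar inside
the given one such that $w$ extends holomorphically to $\cale$ and $(\pi,w)$ maps
$\cale$ biholomorphically onto $(V\times\Delta)\setminus S$. Here $S$ is closed in
$V\times\cc$, $S\subset V\times\Delta_\rho$ for some $\rho<1$, $\pi(S)=S_1$, and the
{\sl rim} $V\times\{\rho\le|w|\le1\}$ lies in the original collar.
\end{lem}

\begin{proof}
The set $\cale$ is open. Glue $V\times(\{|w|>\theta\}\cup\{\infty\})$ to it along
the collar. Over $U$ we obtain a proper family of spheres, which is locally
trivial \cite{FG}. So the coordinate $\Phi$ on these spheres normalized by
$\Phi=w+O(1/w)$ at infinity is holomorphic in all variables.

By the area theorem for univalent functions, $|\Phi|\le2$ on $\cale$ and
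$|\Phi|\le2|w|$ for $|w|\ge1$. Hence $\Phi$ extends holomorphically across the
closed pluripolar set $\pi^{-1}(S_1)$. The normalization persists, so $\Phi$ is
injective on every fiber by Hurwitz's theorem. It maps $E_z$ onto the interior of
the Jordan curve $\Phi(\gamma_z)$ minus a compact set, and this set is empty
exactly when $z\in U$.

Let $\psi$ be a Riemann map of the interior of the analytic curve
$\Phi(\gamma_{z^*})$ onto $\Delta$. It extends across the curve. Take
$\psi\circ\Phi$ as the new coordinate $w$, and shrink $V$.
\end{proof}

We call such a collar {\sl normalized}. Passing to it changes $b$ but not $u$. We
write $f$ for $p$ as a map on $(V\times\Delta)\setminus S$, and put
$f_z=f(z,\cdot)$ and $S_z=\{w:(z,w)\in S\}$.

\begin{lem}\label{period}
Let $\omega$ be pluriclosed, and let $G\subset V$ be a closed disc in a complex
line with $\partial G\subset U'$. Then
\[
\int_{\partial(G\times\Delta)}f^*d^c\omega=-\int_{\partial G}d^cu .
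\]
This number is negative if $G$ meets $S_1$.
\end{lem}

\begin{proof}
Write $T=\chi T+(1-\chi)T$. The first term contributes $\int_{\partial G}d^ca_\chi$.
The second is smooth on $G\times\overline\Delta$. By Stokes' theorem it contributes
$-\int_G\beta=-\int_{\partial G}d^cb_\chi$. The sum is $-\int_{\partial G}d^cu$, which
is minus the Riesz mass of $u|_G$. This mass is positive if $u|_G$ takes the value
$-\infty$.
\end{proof}

\begin{lem}\label{blowup}
Let $\omega$ be pluriclosed, let $z^*\in S_1$ and $K=S_{z^*}$, and let
$z_k\in U'$ tend to $z^*$. The areas of the maps $f_{z_k}$ are bounded on every
compact subset of $\overline\Delta\setminus K$. They are unbounded on every
neighborhood of a point of $\partial K$.
\end{lem}

\begin{proof}
The first statement is clear away from $I$. Near a point of $I$, apply
Proposition \ref{areaf} to a small circle around it.

Suppose that the areas are bounded on a disc $O\Subset\Delta$ centered at
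$w_0\in\partial K$. By Gromov's compactness theorem \cite{IS}, a subsequence of
$f_{z_k}$ converges on $O$, off a finite set, to a holomorphic map $\varphi:O\to X$.
We have $\varphi=f_{z^*}$ on the non-empty open set $O\setminus K$. So, off a
discrete set $F\subset O$, the map $\varphi$ is an immersion into a leaf.

Let $O'\subset O\setminus F$ be a disc which meets $\Delta\setminus K=E_{z^*}$. Lift
$\varphi|_{O'}$ to $\tilde\varphi:O'\to\hl_{z^*}$ so that
$w\circ\tilde\varphi=\mathrm{id}$ near some point of $O'\setminus K$. This identity
holds on the whole corresponding component of $\tilde\varphi^{-1}(E_{z^*})$. The
image of that component therefore stays away from $\gamma_{z^*}$, where $|w|=1$.
So the component is closed in $O'$ and equals $O'$. Thus $O'\cap K=\varnothing$.

Since $O\setminus F$ is connected, it follows that $K\cap O\subset F$. Hence $w_0$ is
isolated in $K$. Apply Proposition \ref{areaf} to a small circle around $w_0$. The
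area of $f_{z_k}$ inside this circle tends to infinity, a contradiction.
\end{proof}

\section{Imbedded Vanishing Cycles and Imbedded Shells}

\subsection{Imbedded vanishing cycles}

We use Maskit's planarity theorem \cite{Ma}; see also \cite{Bo}. {\it Let $M$ be
an orientable surface of finite type and $N$ a normal subgroup of $\pi_1(M)$. If
the corresponding covering of $M$ is planar, then $N$ is normally generated by
powers of finitely many disjoint simple loops.}

\begin{lem}\label{kernel}
Let $F\subset\hl_{z_0}\setminus I$ be a compact connected bordered surface, and let
$V\times F$ be a smooth product neighborhood of it, with $V$ a small ball. Let
$N_z$ be the kernel of $\pi_1(F)\to\pi_1(\hl_z)$. There is a closed pluripolar set
$Z\subset V$ such that $N_y\subset N_z$ for all $y\in V$ and $z\in V\setminus Z$.
\end{lem}

\begin{proof}
Add to $\{z\}\times F$ all complementary components in $\hl_z$ which are compact
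discs. The result is $\pi_1$-injective by van Kampen's theorem. So $N_z$ is
normally generated by the boundary circles of $F$ which bound such discs. By
Proposition \ref{areaf}, each boundary circle does so either for no $z\in V$, or
for all $z$ outside a closed pluripolar set.
\end{proof}

\begin{thm}\label{imbcycle}
Let $\call$ be a possibly singular foliation with a plurinegative taming form. A
leaf which contains a vanishing cycle contains an imbedded vanishing cycle.
\end{thm}

\begin{proof}
Let $M$ be the interior of a compact connected subsurface of the leaf
$\call_{z_0}$ which contains the cycle; we may assume $z_0\in M$. Let
$N_0\subset\pi_1(M,z_0)$ consist of the trivial loops. Let $N\supset N_0$ consist of
the loops which are trivial or vanishing. Both sets are invariant under
conjugation, $N_0$ is a subgroup, and $N\ne N_0$.

A loop whose lift is a loop in some $F$ as in Lemma \ref{kernel} belongs to $N$ if
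and only if this lift belongs to $N_z$ for $z\notin Z$. Hence $N$ is a subgroup too.

We claim that the covering $M_N$ defined by $N$ is planar. Elements of $N$ have
trivial holonomy, so $M_N$ maps to $\hl_{z_0}\setminus I$. Let $Q\subset M_N$ be a
compact connected subsurface, and choose $F$ containing its image. For $z\notin Z$
the composition $Q\to\{z\}\times F\subset\hl_z$ kills $\pi_1(Q)$. So it lifts to the
universal covering of $\hl_z$.

Suppose that two points of $Q$ have the same image under this lift. A path joining
them in $Q$ projects to a loop in $F$ which belongs to $N_z$. Its projection to $M$
then belongs to $N$, so the path is closed. Thus $Q$ imbeds into a simply connected
surface, and the claim follows.

By Maskit's theorem there are a simple loop $\gamma\subset M$ and $k\ge1$ with
$\gamma^k\in N\setminus N_0$. The holonomy of $\gamma$ has finite order $d$ dividing
$k$. The groups $\pi_1(\hl_z)$ are torsion free, so $\gamma^d\in N$. Clearly
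$\gamma^d\notin N_0$.
\end{proof}

\subsection{Self-intersections of the filled collar}\label{setup}

Let $\gamma$ be an imbedded vanishing cycle in $\call_{z_0}$, with holonomy of order
$d$. The lift of $\gamma^d$ is simple. We construct its collar by lifting a
holomorphic retraction onto an annulus around $\gamma$ in $X^0$. Nearby
null-homotopic loops bound discs, so for one choice of the inner side we have
$U\neq\varnothing$ and $z_0\in S_1$.

The loop $\gamma$ induces an automorphism $\sigma$ of order $d$ of $\hl_V$ with
$p\circ\sigma=p$. On the collar $\sigma(z,w)=(g(z),e^{2\pi i/d}w)$, where $g$ has
order $d$. After shrinking the collar, $p$ induces an imbedding of
$(V\times A)/\langle\sigma\rangle$ into $X^0$.

Choose $z_1\in S_1$ whose stabilizer $H\subset\langle\sigma\rangle$ has the least
possible order $m$. Replace $V$ by a small $H$-invariant ball around $z_1$, in
coordinates in which $H$ acts linearly. Then $H$ acts faithfully on $V$,
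\begin{equation}\label{fix}
S_1\subset\Fix(H),
\end{equation}
and two points of the collar have the same image only if they lie in one
$H$-orbit.

The function $\Phi$ in the proof of Lemma \ref{normal} is equivariant, because it is
uniquely normalized. If $H\ne1$ we take $\psi(0)=0$. So at any $z^*\in S_1$ we can
normalize the collar in such a way that:
\begin{itemize}
\item a generator of $H$ multiplies $w$ by $e^{2\pi i/m}$;
\item if $S_{z^*}$ is a single point, then $S_{z^*}=\{0\}$.
\end{itemize}
The second property is automatic for $H\ne1$, and is a choice of $\psi$ for $H=1$.
Let $A_0>0$ be a lower bound for the areas of the fibers of the rim.

\begin{lem}\label{nest}
Let $\call$ be smooth or let $\omega$ be pluriclosed. Let $(z,w)$ and $(z',w')$ be
points of $(V\times\Delta)\setminus(S\cup I)$ in different $H$-orbits, with the same
image under $f$. Suppose that each of them lies over $U$ or in the rim. Then
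$z,z'\in U$. After possibly exchanging the two points, there is an injective
holomorphic map $\iota:\Delta\to\Delta_\rho$ with
\begin{equation}\label{gap}
\iota(w')=w,\qquad f_{z'}=f_z\circ\iota,\qquad a(z)\ge a(z')+A_0 .
\end{equation}
Moreover, $f_{\tau(y)}=f_y\circ\iota_y$ for $y$ near $z$. Here $\tau$ is a local
biholomorphism with $\tau(z)=z'$, and the injective maps
$\iota_y:\Delta\to\Delta_\rho$ depend continuously on $y$, with $\iota_z=\iota$.
\end{lem}

\begin{proof}
The holonomy covering is regular. So a path in the leaf, with holonomy $\tau$,
identifies $\hl_z$ with $\hl_{z'}$ in such a way that the two given points coincide.

Suppose that the rims over $z$ and $z'$ meet in this surface. Then our
identification agrees at one point, hence everywhere, with an element of $H$. This
is excluded. So the rims are disjoint, and one of the two points lies over $U$, say
$z\in U$.

If $z'\in S_1$, the rim over $z'$ meets the disc $E_z$ and misses its boundary. It
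then lies in $E_z$, so $\gamma_{z'}$ is null-homotopic. This contradicts Corollary
\ref{sphere}.

Thus $E_z$ and $E_{z'}$ are intersecting discs with disjoint rims, in a surface
which is not a sphere. Hence one of them, say $\overline E_{z'}$, lies in the other
and misses its rim. This inclusion is $\iota$. It persists for the fibers over $y$
and $\tau(y)$. For generic $y$ both $y$ and $\tau(y)$ lie in $U'$, and then
$a(y)\ge a(\tau(y))+A_0$. Finally, $a$ is continuous on $U$.
\end{proof}

\subsection{Spherical shells}

\begin{thm}\label{round}
Let $\call$ be a possibly singular foliation with a pluriclosed taming form
$\omega$. Suppose that $\call_{z_0}$ contains a vanishing cycle. Then for every
transversal $D\ni z_0$ there is an imbedded spherical shell
$h:B^\eps\to\call_D\subset X^0$ with $\int_Bh^*d^c\omega<0$.
\end{thm}

\begin{proof}
By Theorem \ref{imbcycle} we are in the situation of Subsection \ref{setup}.

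\step{Step 1. Choice of a slice.} The function $u$ is pluriharmonic off $S_1$ and
equals $-\infty$ on $S_1$. If $H\ne1$, then \eqref{fix} forces $\Fix(H)$ to be a
hyperplane, because pluriharmonic functions extend across sets of codimension two.
In this case we choose linear coordinates $z=(\lambda,s)$ in which $H$ acts only on
$s$. If $H=1$, we take for the $s$-axis any line through $z_1$ on which
$u\not\equiv-\infty$.

In both cases there is a polydisc $\Delta^{n-1}\times\Delta$ around $z_1$ such that
$S_1$ misses $\overline\Delta{}^{n-1}\times\partial\Delta$. The integral of $d^cu$ over
$\{\lambda\}\times\partial\Delta$ does not depend on $\lambda$, and it is positive for
$\lambda=0$. So every disc $\{\lambda\}\times\Delta$ meets $S_1$.

Since $\dim I\le n-1$, we can fix $\lambda$ such that the part of $I$ lying over
$\{\lambda\}\times\Delta$ is countable. The set $Y=\{s:(\lambda,s)\in S_1\}$ is
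compact, polar and non-empty. It carries the Riesz measure $\mu$ of
$u(\lambda,\cdot)$. If $H\ne1$, then $Y=\{0\}$.

\step{Step 2. Choice of scales.} A uniformly perfect compact set has positive
capacity \cite{Po}. Hence there are $s_k\in Y$ and $\delta_k>0$ with
$k\delta_k\to0$ and
\[
Y\cap\{\delta_k/k\le|s-s_k|\le k\delta_k\}=\varnothing .
\]
We pass to subsequences freely. Let $(\lambda,s_k)\to z^*\in S_1$. Normalize the
collar at $z^*$ as in Subsection \ref{setup}, and put $K=S_{z^*}$. Set
\[
\phi_k(t)=(\lambda,s_k+\delta_kt),\qquad v_k=u\circ\phi_k-u(\phi_k(1)).
\]
The Riesz representation gives
\[
\frac{\partial v_k}{\partial t}
=\int\frac{\delta_k\,d\mu(y)}{s_k+\delta_kt-y}+O(\delta_k).
\]
On compact subsets of $\cc^*$, the points with $|y-s_k|>k\delta_k$ contribute
$O(1/k)$. Therefore
\begin{equation}\label{vk}
v_k\to c\log|t|^2\ \text{ locally uniformly on }\cc^*,\qquad
c=\lim\mu\{|y-s_k|<\delta_k/k\}\ge0 .
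\end{equation}
Fix $r\in(\rho,1)$ such that none of the spheres
\[
\Sigma_k=\{(\phi_k(t),w):\ |t|^2+|w|^2=r^2\}
\]
meets $I$. Points of $\Sigma_k$ over $S_1$ have $|t|<1/k$, so for large $k$ they lie
in the rim. Thus $f$ is a holomorphic immersion into $X^0$ near $\Sigma_k$.

\step{Step 3. For some large $k$ the map $f$ is injective on $\Sigma_k/H$.} Suppose
not. Lemma \ref{nest} gives points $(z_k,w_k)$ and $(z'_k,w'_k)$ of $\Sigma_k$, with
$z_k=\phi_k(t_k)$ and $z_k'=\phi_k(t_k')$, and maps $\iota_k$ satisfying
\eqref{gap}. We may assume that $(t_k,w_k)\to(t,w)$, $(t'_k,w'_k)\to(t',w')$ and
$\iota_k\to\iota:\Delta\to\overline\Delta_\rho$. Then $\iota(w')=w$. Since
$|w|\le\rho<r$, we have $t\ne0$. Now
\[
A_0\le a(z_k)-a(z_k')=v_k(t_k')-v_k(t_k)+o(1).
\]
By \eqref{vk} and the maximum principle, the upper limit of the right-hand side is
at most $c\log(\eta^2/|t|^2)$ for every $\eta>|t'|$. This has two consequences.
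First, $|t'|>|t|$, that is,
\begin{equation}\label{anti}
|\iota(w')|>|w'| .
\end{equation}
Second, the differences $a(z_k)-a(z_k')$ are bounded.

By the last statement of Lemma \ref{nest} we may now move $z_k$ and $z_k'$ slightly
in $V$ so that both lie in $U'$. We do this without changing the limits $z^*$ and
$\iota$, and keeping the differences bounded. These differences are now the areas
of $f_{z_k}$ on $\Delta\setminus\iota_k(\Delta)$.

Let $w_0\in\Delta\setminus\iota(K)$. There are a disc $O\ni w_0$ and a compact
neighborhood $K'\subset\Delta$ of $K$ such that $O\cap\iota_k(K')=\varnothing$ for large
$k$. Hence
\[
\area f_{z_k}|_O\le a(z_k)-a(z_k')+\area f_{z_k'}|_{\Delta\setminus K'} .
\]
The right-hand side is bounded by the first part of Lemma \ref{blowup}. By its
second part, $w_0\notin\partial K$. We have proved that $\partial K\subset\iota(K)$.

The sets $K$ and $\partial K$ have the same diameter in the Poincar\'e metric of
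$\Delta$, and $\iota$ is a strict contraction of this metric. So $K$ is a single
point, fixed by $\iota$. By our normalization $K=\{0\}$. Thus $\iota(0)=0$, and
\eqref{anti} contradicts the Schwarz lemma.

\step{Step 4. Conclusion.} For such $k$ put $h(s,w)=f(\phi_k(rs),rw)$. The group
$H$ acts faithfully on both $s$ and $w$, so it acts as some $\Gamma_{l,m}$. The map
$h$ is a foliated immersion near the unit sphere $B$, and it is injective on $B/H$.
Hence it imbeds a neighborhood of $B/H$.

Let $G=\phi_k(\overline\Delta_{r'})$, where $r'\in(r,1)$ is chosen so that
$\partial G\subset U'$. The region between $\Sigma_k$ and $\partial(G\times\Delta)$ misses
$S$. Apply Stokes' theorem on a resolution of $f$ over this region, and then Lemma
\ref{period}. We obtain $\int_Bh^*d^c\omega=-\int_{\partial G}d^cu<0$.
\end{proof}

\subsection{Plurinegative taming forms}

\begin{prop}\label{standard}
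Let $\call$ be smooth and tamed by a plurinegative form. If $\call_{z_0}$ contains a
vanishing cycle, then $\call_D$ contains an essential imbedded standard shell for
every transversal $D\ni z_0$.
\end{prop}

\begin{proof}
We use Subsection \ref{setup} with $z^*=z_1$. By averaging, we may assume that $b$
and $u$ are $H$-invariant. If $H=1$, let $\ell$ be a line through $z_1$ not contained
in $S_1$. If $H\ne1$, let $\ell$ be an invariant line through $z_1$ not contained in
$\Fix(H)$; then $\ell\cap S_1=\{z_1\}$.

The group $H$ acts faithfully on $\ell$. Otherwise a non-trivial element would fix a
point $(z,0)$ with $z\in U$. But that element is a deck transformation of the
unramified covering $\hl_z\to\call_z$.

Take a disc in $\ell$ centered at $z_1$, with boundary in $U$, on which $b$
oscillates by less than $A_0/2$. Take $t$ so large that $u>-t$ on its boundary. Let
$G$ be the component of $\{u<-t\}$ in this disc which contains $z_1$. By the maximum
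principle $G$ is simply connected, and by continuity $u=-t$ on $\partial G$.

Let $\phi:\Delta\to G$ be a Riemann map with $\phi(0)=z_1$. It is $H$-equivariant.
Choose $r'<1$ such that $u\circ\phi>-t-A_0/2$ on $|s|=r'$. Choose $r\in(\rho,1)$, and
put $h(s,w)=f(\phi(r's),rw)$ near the boundary $B$ of the bidisc.

Suppose that $h$ is not injective on $B/H$, and apply Lemma \ref{nest}. The point
$(z,w)$ in \eqref{gap} is not in the rim, so $z\in\phi(\partial\Delta_{r'})$, while
$z'\in G$. Hence
\[
a(z)-a(z')=b(z)-b(z')+u(z')-u(z)<A_0,
\]
which contradicts \eqref{gap}. So $h$ is an imbedded shell.

A meromorphic extension of $h$ to $P$ would restrict on $\{0\}\times\overline\Delta$ to
a holomorphic disc in the leaf $\call_{z_1}$. Its boundary would be a vanishing
cycle, by Corollary \ref{sphere}. This is impossible, so $h$ is essential.
\end{proof}

\subsection{From shells to cycles. Proof of Theorem \ref{T1}}

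\begin{prop}\label{converse}
Let $\call$ be a possibly singular foliation with a plurinegative taming form. Every
essential imbedded shell $h:B^\eps\to X^0$ contains a vanishing cycle.
\end{prop}

\begin{proof}
For $|s|<1$ let $C_s$ be the circle $B\cap(\{s\}\times\cc)$. Suppose that no loop
$h(C_s)$ is a vanishing cycle. Then the set of $s$ for which $h(C_s)$ is trivial is
open and closed. It contains all $s$ with $|s|$ close to $1$, because for them the
disc bounded by $C_s$ lies in $B^\eps$. So all these loops are trivial.

The completed holonomy coverings of the corresponding leaves form a complex surface
$\mathcal M\to\Delta$, which is locally a pull-back of a cylinder $\hl_D$. Near
$\bigcup C_s$ the map $h$ lifts to $\mathcal M$. The lift is injective on each $C_s$.
For $s\ne0$ this holds because $h$ itself is injective on $C_s$. For $s=0$, a proper
arc of $C_0$ which closes up in the leaf has non-trivial holonomy, since this
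holonomy rotates $s$.

Consider the set of $s$ for which the lifted circle bounds a disc on its inner side.
It is open and non-empty. It is also closed. Indeed, at a limit point the circle
bounds a disc on some side. If this is the outer side, then nearby fibers are
spheres, and so all fibers are spheres by Corollary \ref{sphere}. Thus all the lifted
circles bound discs on their inner sides.

Complete these discs to spheres by the exteriors of the circles $C_s$, and take the
coordinate $\Phi=w+O(1/w)$ as in Lemma \ref{normal}. It is holomorphic in $s$. It
equals $w$ when $|s|$ is close to $1$, hence for all $s$. So $(s,\Phi)$ identifies the
union of the discs with the interior of $P$, and $p$ gives a meromorphic extension of
$h$. This contradicts the assumption that $h$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Theorem \ref{imbcycle} gives i)$\Rightarrow$ii), and the converse is obvious.
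Propositions \ref{standard} and \ref{converse} give i)$\Leftrightarrow$iii). Theorem
\ref{round} gives i)$\Rightarrow$iv). A shell as in iv) is essential, by Stokes'
theorem on a resolution of a would-be extension. So Proposition \ref{converse} gives
iv)$\Rightarrow$i). Only Proposition \ref{standard} uses that $\call$ is smooth.
\end{proof}

\section{Analyticity of the Singularity Set}

In this section $\call$ is smooth, and we fix a normalized collar with
$U\ne\varnothing$. Choose a Hermitian metric on $X$ which agrees with $\omega$ along
the leaves, and pull it back by $p$. For $x\in\hl_z$ let $\dist(x)$ be the distance in
$\hl_z$ from $x$ to $\gamma_z$. Put $E_z(R)=\{x\in\overline E_z:\dist(x)\le R\}$.

\subsection{Comparison of nearby leaves}

\begin{lem}\label{shadow}
There is $\kappa>0$, depending only on $(X,\call)$ and the metric, with the following
property. For every $z^*\in V$ there is $C$ such that, for all large $R$,
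\[
\area E_{z^*}(R)\le2a(z)+C\qquad\text{whenever }z\in U,\ |z-z^*|\le e^{-3\kappa R}.
\]
\end{lem}

\begin{proof}
Let $e$ be the unit vector pointing from $z^*$ to $z$. Let $\xi$ be the real vector
field on $\hl_V$ which is orthogonal to the fibers and projects to $e$. Along a fiber,
$\xi$ is parallel for the Bott connection of the normal bundle of $\call$. Since $X$
is compact, the leafwise gradient of $\log|\xi|$ is bounded by a constant $\kappa>0$.
Hence $|\xi|\le C_1e^{\kappa\dist}$.

The flow of $\xi$ maps fibers to fibers. It changes leafwise lengths at a logarithmic
rate at most $C_2|\xi|$, where $C_2$ bounds the second fundamental form of the leaves.

Follow the flow on $E_{z^*}(R)$ for a time at most $e^{-3\kappa R}$. As long as lengths
have changed by a factor at most $\sqrt2$, the image stays in the set
$\{\dist\le2R\}$. Over a closed ball in $V$ this set is compact, by Ascoli's theorem
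for leafwise paths of bounded length in $X$. On it we have
$|\xi|\le C_1e^{2\kappa R}$. So lengths have in fact changed by a factor
$\exp O(e^{-\kappa R})$, and for large $R$ the flow continues for the whole time.

The flow therefore imbeds $E_{z^*}(R)$ into $\hl_z$, changing areas by a factor at most
$2$. It moves the collar very little, so the image lies in $E_z\cup(\{z\}\times A)$.
\end{proof}

\subsection{A gap for Lelong numbers}

Let $\nu(z^*)=\lim_{t\to0}(\log t)^{-1}\sup_{|z-z^*|\le t}u$ be the Lelong number of
$u$ at $z^*$. It is finite and locally bounded in $z^*$.

\begin{thm}\label{lelong}
There is $c_0>0$, depending only on $(X,\call,\omega)$, such that for every
$z^*\in S_1$ the set $S_{z^*}$ is finite and
\[
1\le\#S_{z^*}\le\nu(z^*)/c_0 .
\]
Moreover $\area E_{z^*}(R)=O(R)$, and $S_1$ is analytic.
\end{thm}

\begin{proof}
By compactness of $X$, every unit ball in a fiber has area at least some $\eps_0>0$.
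The ends of $\overline E_{z^*}$ correspond to the components of $S_{z^*}$. Suppose that
there are at least $q\ge1$ of them.

For some $R_0$ the set $E_{z^*}\cap\{\dist>R_0\}$ has at least $q$ unbounded components.
In each of them choose points with $\dist=R_0+2,R_0+4,\dots$. The unit balls around all
these points are disjoint, so
\begin{equation}\label{lower}
\area E_{z^*}(R)\ge q\eps_0R/2-C .
\end{equation}
Apply Lemma \ref{shadow} with $R=(3\kappa)^{-1}\log(1/|z-z^*|)$. We get
\[
a(z)\ge qc_0\log\frac1{|z-z^*|}-C,\qquad c_0=\frac{\eps_0}{12\kappa}.
\]
Hence $\nu(z^*)\ge qc_0$. On $U$ we have $\nu=0$. So $S_1=\{\nu\ge c_0\}$, and this set
is analytic by Siu's theorem \cite{Si1}.

Now apply Lemma \ref{shadow} at a point $z$ where $u$ attains its maximum on the ball
$|z-z^*|\le e^{-3\kappa R}$. Since $\nu(z^*)<\infty$, we get $\area E_{z^*}(R)=O(R)$. It
follows that $\log(1+\dist)$ has finite Dirichlet integral on
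$E_{z^*}=\Delta\setminus S_{z^*}$. This function vanishes on $\partial\Delta$ and tends to
infinity at $S_{z^*}$. So $S_{z^*}$ has capacity zero, and its components are points.
There are at most $\nu(z^*)/c_0$ of them.
\end{proof}

Together with Lemma \ref{normal}, Corollary \ref{sphere} and \eqref{lower}, this proves
items i) and ii) of Theorem \ref{T2}.

\subsection{Pluriclosed forms. End of the proof of Theorem \ref{T2}}

Let $dd^c\omega=0$. Then $u$ is pluriharmonic off $S_1$ and equals $-\infty$ on $S_1$, so
$S_1$ has pure codimension one.

\step{Step 1. Regular points of $S_1$.} Choose local coordinates $z=(\lambda,s)$ with
$S_1=\{s=0\}$, and put $T=f^*\omega$. For $\zeta\notin S_{(\lambda,0)}$ take a smoothly
bounded neighborhood $\Omega\Subset\Delta$ of $S_{(\lambda,0)}$ with
$\zeta\notin\overline\Omega$. For small $\eps$ set
\[
\mathcal C(\lambda,\zeta)=\int_{\{\lambda\}\times\partial(\Delta_\eps\times\Omega)}
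\frac{\partial T}{\zeta-w}.
\]
Since $d\partial T=0$, the differential of the integrand is
$(\zeta-w)^{-2}dw\wedge\partial T$, a form of type $(3,1)$. It vanishes on the
two-dimensional slices $\lambda=\mathrm{const}$. So $\mathcal C$ does not depend on $\eps$
or $\Omega$. Its contraction with $\partial/\partial\bar\lambda_j$ has type $(3,0)$ and also
vanishes on the slices. So $\mathcal C$ is holomorphic in $(\lambda,\zeta)$.

Let $w_0\in S_{(\lambda,0)}$, and let $O$ be a small disc around $w_0$. The residue of
$\mathcal C(\lambda,\cdot)$ at $w_0$ is
\[
\int_{\partial(\Delta_\eps\times O)}\partial T
=2\pi i\int_{\partial(\Delta_\eps\times O)}d^cT .
\]
It is not zero, by Lemma \ref{period} applied to a collar around $\partial O$.

Thus $S$, viewed inside $\{s=0\}$, is exactly the singular set of a holomorphic function.
Its fibers lie in $\Delta_\rho$ and have locally bounded finite cardinality. By a theorem
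of Hartogs \cite{Ha}, such a set is an analytic hypersurface. So $S$ is analytic of pure
dimension $n-1$ over the regular part of $S_1$.

\step{Step 2. Singular points of $S_1$.} Let $(z^*,w_0)\in S$. A collar around a small
circle about $w_0$ has its own exceptional set. This is a hypersurface through $z^*$
contained in $S_1$, so regular points of $S_1$ are dense in it. Hence $S$ is the closure of
its part over the regular points of $S_1$.

The set $\operatorname{Sing}S_1\times\Delta$ has dimension at most $n-1$, and each of its
components meets the rim, which is disjoint from $S$. By the Thullen--Remmert--Stein
theorem \cite{RS}, $S$ is analytic of pure dimension $n-1$. \qed

\section{Examples and Open Questions}

The three examples below prove Theorem \ref{T3}. We use the pluriclosed metric form
\[
\omega_H=i\,\frac{dx_1\wedge d\bar x_1+dx_2\wedge d\bar x_2}{|x_1|^2+|x_2|^2}
\]
on $\cc^2\setminus\{0\}$.

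\subsection{Vanishing cycles without shells}

This example combines Inoue's construction \cite{In} with that of \cite[\S6.1]{Iv2}.

\begin{exmp}
Let $\alpha>1$ and $\beta,\bar\beta$ be the roots of $x^3-x-1$. The ring $\zz[\alpha]$
imbeds as a lattice $\Lambda\subset\rr\times\cc$, which is invariant under multiplication
by $(\alpha,\beta)$. In $\cc^3$, with coordinates $(z,y,w)$, let $\Pi=\{\im z=0,\ w=0\}$.
Let $X$ be the quotient of
\[
\cc^3\setminus\Pi\cong(\rr\times\cc)\times(\rr^3\setminus\{0\})
\]
by the translations of $(z,y)$ by $\Lambda$ and by the map
$(z,y,w)\mapsto(\alpha z,\beta y,\alpha w)$. The action is free and proper, and $X$ is a
bundle of real $3$-tori over $S^2\times S^1$. The $w$-lines define a smooth foliation on
$X$. The circle $|w|=1$ is a vanishing cycle exactly when $\im z=0$.

Let $h:B^\eps\to X$ be a foliated holomorphic map. Since $B$ is simply connected, $h$ lifts
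to $\cc^3\setminus\Pi$. By Hartogs' extension theorem the lift extends to a map
$P\to\cc^3$ of the form $(s,t)\mapsto(z(s),y(s),w(s,t))$.

We claim that this extension misses $\Pi$. By the maximum principle, every component of
$\{|s|\le1:\im z(s)=0\}$ reaches the circle $|s|=1$. Along such a component $w(s,\cdot)$ has
no zeros on $B$. So the number of its zeros in $P$ is locally constant along the component,
and it is zero when $|s|=1$. The claim follows, and $h$ extends holomorphically to $P$.
\end{exmp}

\subsection{A hyperbolic foliation with a spherical shell}

\begin{exmp}
On $\cc^3$ consider the vector field $v=\sum_ju_j^2\,\partial/\partial u_j$ and the line
$\ell=\cc\cdot(1,2,3)$, to which $v$ is not tangent. Choose linear coordinates $x$ with
$\ell=\{x_1=x_2=0\}$, and write $v=\sum v_j(x)\,\partial/\partial x_j$. Letting $x_3$ run over
$\pp^1$, put
\[
X=\big((\cc^2\setminus\{0\})\times\pp^1\big)/(x\sim2x).
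\]
This is a $\pp^1$-bundle over the Hopf surface. The form
$\omega_H+dd^c\log(|x_1|^2+|x_2|^2+|x_3|^2)$ extends to a pluriclosed metric on $X$.

In the coordinate $y=1/x_3$ we have
\[
y^2v=\tilde v_1\frac{\partial}{\partial x_1}+\tilde v_2\frac{\partial}{\partial x_2}
-y^2\tilde v_3\frac{\partial}{\partial y},\qquad \tilde v_j=v_j(yx_1,yx_2,1).
\]
On $\{y=0\}$ this is a non-zero constant vector field tangent to $\{y=0\}$. So $v$ defines a
smooth foliation on $X$, and $\{y=0\}$ is invariant.

The other leaves are covered by the trajectories $u_j=c_j/(1-c_jt)$, with their points on
$\ell$ removed. If the $c_j$ are distinct and non-zero, the trajectory is
$\cc\setminus\{1/c_1,1/c_2,1/c_3\}$. So the generic leaf is hyperbolic.

The trajectory with $c=(1,2,3)$ meets $\ell$ only at $t=0$, and no two of its points differ
by a power of $2$. It therefore gives a leaf isomorphic to
$\cc\setminus\{0,1,\frac12,\frac13\}$. Generic nearby trajectories miss $\ell$, so a small
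circle around $t=0$ is a vanishing cycle. The closure of this leaf is not a curve, because an
irreducible compact curve tangent to a smooth foliation is a compact leaf.
\end{exmp}

\subsection{Vanishing cycles without compact leaves}

\begin{exmp}
Let $\mathbb T$ be an elliptic curve, and let $\tau\in\mathbb T$ have infinite order. Put
\[
X=\big((\cc^2\setminus\{0\})\times\mathbb T\big)/\big((x,y)\sim(2x,y+\tau)\big).
\]
It has the pluriclosed metric $\omega_H+i\,dy\wedge d\bar y$. Foliate it by the $x_2$-lines.
The leaves are copies of $\cc$ for $x_1\ne0$ and of $\cc^*$ for $x_1=0$, and the latter contain
vanishing cycles. No leaf is compact.

Hopf and Kato surfaces have no non-zero holomorphic $1$-forms. A holomorphic map from such a
surface to $X$ therefore annihilates $dy$. It takes values in a leaf of $dy=0$, which is a
copy of $\cc^2\setminus\{0\}$, and so it is constant.
\end{exmp}

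\subsection{Open questions}

We have not been able to settle the following two points.

\begin{quest}
Can the shell in item iii) of Theorem \ref{T1} be taken spherical when $\omega$ is only
plurinegative? Our proof of Theorem \ref{round} uses, in \eqref{vk}, that $u$ is pluriharmonic
off $S_1$.
\end{quest}

\begin{quest}
Does the analyticity of $S_1$ and $S$ in Theorem \ref{T2} hold for singular foliations? The
proof of Lemma \ref{shadow} breaks down near the singular locus.
\end{quest}

\begin{thebibliography}{Br2}

\bibitem[Bo]{Bo} B. H. Bowditch, {\sl Notes on Maskit's Planarity Theorem},
Enseign. Math. {\bf68} (2022), 1--24.

\bibitem[Br1]{Br1} M. Brunella, {\sl Uniformisation of foliations by curves},
in: Holomorphic Dynamical Systems, Lecture Notes in Math. {\bf1998}, Springer, 2010;
arXiv:0802.4432.

\bibitem[Br2]{Br2} M. Brunella, {\sl Nonuniformisable foliations on compact complex
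surfaces}, Mosc. Math. J. {\bf9} (2009), 729--748.

\bibitem[FG]{FG} W. Fischer, H. Grauert, {\sl Lokal-triviale Familien kompakter
komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II
(1965), 89--94.

\bibitem[Ha]{Ha} F. Hartogs, {\sl \"Uber die aus den singul\"aren Stellen einer
analytischen Funktion mehrerer Ver\"anderlichen bestehenden Gebilde}, Acta Math.
{\bf32} (1909), 57--79.

\bibitem[Il]{Il} Yu. Il'yashenko, {\sl Covering manifolds for analytic families of
leaves of foliations by analytic curves}, Topol. Methods Nonlinear Anal. {\bf11}
(1998), 361--373.

\bibitem[In]{In} M. Inoue, {\sl On surfaces of class $VII_0$}, Invent. Math. {\bf24}
(1974), 269--310.

\bibitem[Iv1]{Iv1} S. Ivashkovich, {\sl Extension properties of meromorphic mappings
with values in non-K\"ahler complex manifolds}, Ann. of Math. {\bf160} (2004),
795--837.

\bibitem[Iv2]{Iv2} S. Ivashkovich, {\sl Vanishing cycles in holomorphic foliations by
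curves and foliated shells}, Geom. Funct. Anal. {\bf21} (2011); arXiv:0812.2114.

\bibitem[IS]{IS} S. Ivashkovich, V. Shevchishin, {\sl Gromov compactness theorem for
$J$-complex curves with boundary}, Int. Math. Res. Not. (2000), no. 22, 1167--1206.

\bibitem[Ka]{Ka} Ma. Kato, {\sl Compact complex surfaces containing global strongly
pseudoconvex hypersurfaces}, T\^ohoku Math. J. {\bf31} (1979), 537--547.

\bibitem[Ma]{Ma} B. Maskit, {\sl A theorem on planar covering surfaces with
applications to 3-manifolds}, Ann. of Math. {\bf81} (1965), 341--355.

\bibitem[No]{No} S. P. Novikov, {\sl Topology of foliations}, Trans. Moscow Math. Soc.
{\bf14} (1965), 268--304.

\bibitem[Po]{Po} Ch. Pommerenke, {\sl Uniformly perfect sets and the Poincar\'e
metric}, Arch. Math. {\bf32} (1979), 192--199.

\bibitem[RS]{RS} R. Remmert, K. Stein, {\sl \"Uber die wesentlichen Singularit\"aten
analytischer Mengen}, Math. Ann. {\bf126} (1953), 263--306.

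\bibitem[Si1]{Si1} Y.-T. Siu, {\sl Analyticity of sets associated to Lelong numbers
and the extension of closed positive currents}, Invent. Math. {\bf27} (1974), 53--156.

\bibitem[Si2]{Si2} Y.-T. Siu, {\sl Every Stein subvariety admits a Stein
neighborhood}, Invent. Math. {\bf38} (1976), 89--100.

\end{thebibliography}

\end{document}
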